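\documentclass[a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\opt}{\textup{opt}}
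\newcommand{\kl}{\textup{KL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Optimal linear dimension reduction for two Gaussian measures with different means and covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of choosing the $r$ linear features that best discriminate between two Gaussian measures. The solution is classical if the means agree, if the covariances agree, or if $r=1$. We solve the general case for the forward and reverse Kullback--Leibler divergences and for the R\'enyi divergences of order in $(0,1)$, and hence for the Bhattacharyya distance, the Hellinger metric and the Chernoff information. The method is to border the Feldman--Hajek operator of the two measures by one row and one column. We show that the largest divergence that $r$ features can retain is the supremum of an explicit function of $r$ eigenvalues of the bordered operator, and that the eigenvectors give the features. The supremum is over one real parameter for the Kullback--Leibler divergence and over two for the R\'enyi divergences. Explicit grids of $O(\varepsilon^{-1})$ and $O(\varepsilon^{-2})$ parameter values respectively give the global optimum up to a factor $1-\varepsilon$, with absolute constants. For all other criteria that obey the data processing inequality, including the probability of misclassification, we show that it suffices to consider rational Krylov subspaces with at most $r$ real poles. This extends the discriminant of Anderson and Bahadur (Ann.\ Math.\ Statist.\ 1962) to several features. The results hold on separable Hilbert spaces and are new already in finite dimensions.
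\end{abstract}

\section{Introduction}
\label{sec:introduction}

Deciding which of two Gaussian distributions $\mu_1=\cN(m_1,\cC_1)$ and $\mu_2=\cN(m_2,\cC_2)$ has generated an observation $X$ is a basic task in signal detection and classification. If $X$ is a long vector or a function, then it is usually first compressed to a few linear features $FX\in\R^r$. These have the distributions
\begin{equation*}
\cN(Fm_1,F\cC_1F^*)\quad\text{and}\quad\cN(Fm_2,F\cC_2F^*),
\end{equation*}
and one would like to choose $F$ so that the two are as far apart as possible. The standard criteria are the Kullback--Leibler (KL) divergence and the Chernoff information, which are the optimal error exponents of hypothesis testing, and the Bhattacharyya distance, which bounds the probability of misclassification. The same question arises in Bayesian inverse problems, where $\mu_1$ is the prior, $\mu_2$ is the posterior, and one looks for the $r$ directions about which the observed data is most informative.

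The problem goes back to Kullback \cite{Kullback1959} and to Kadota and Shepp \cite{KadotaShepp1967}. If $\cC_1=\cC_2$, then Fisher's linear discriminant retains all the information. If $m_1=m_2$, then $r$ generalised eigenvectors of $(\cC_2,\cC_1)$ are optimal. If $r=1$, then a search over one parameter suffices. The general case has remained open. Its history is reviewed in \cite[Section 3.2.1]{Lartigue2022}, and \cite[Section 1]{ChenKortje2024} describes it as `still largely unsolved'.

Our starting point is the analysis of low-rank covariance approximation by Carere and Lie \cite{CarereLie}. They write the KL and R\'enyi divergences between Gaussian measures with a common mean as sums $\sum_i f(\lambda_i)$ over the eigenvalues of the operator in the Feldman--Hajek theorem. Since $f$ decreases to the left of $0$ and increases to the right of $0$, their rank-constrained problem is solved by truncating the spectrum of this operator. We show that this principle also solves the feature selection problem with different means, once the mean difference has been made part of the operator.

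\subsection{Challenges when the means differ}

With different means, the divergence between the reduced measures is the sum of a spectral term and a mean term. The two terms are maximised by different subspaces, and their sum is in general not maximised by an invariant subspace of the Feldman--Hajek operator. The sum can also have local maxima that are not global, see Example~\ref{ex:planar}, so gradient ascent does not solve the problem.

It is well known that a mean can be absorbed into a covariance by adding one dimension. This alone is not enough. The $r$-dimensional feature spaces become the $(r+1)$-dimensional subspaces that contain the added direction, and spectral truncation does not respect that constraint. We therefore treat the variances of the added coordinate under the two measures as free parameters. For a given feature space, they can be tuned so that one of the $r+1$ eigenvalues carries arbitrarily little information. Only $r$ eigenvalues then remain to be bounded, and the spare dimension accommodates the constraint.

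A last difficulty is that the tuned `variances' may be negative. The enlarged problem then has no probabilistic meaning, and eigenvalues appear outside the interval on which $f$ is a divergence. Our proofs are for this reason algebraic.

\subsection{Contributions}

The first main contribution is Theorem~\ref{thm:main}, which solves the feature selection problem for the KL and R\'enyi divergences. For the KL divergence it reads as follows. We write $\psi(x)=x-1-\log\abs{x}$.

\begin{theorem*}[Theorem~\ref{thm:main} for the KL divergence on $\R^n$]
Let $S=\cC_1^{-1/2}\cC_2\cC_1^{-1/2}$ and $\delta=\cC_1^{-1/2}(m_2-m_1)$. For $\beta\neq0$, the symmetric matrix
\begin{equation*}
\begin{pmatrix} S & S^{1/2}\delta\\ \delta^\top S^{1/2} & \beta+\norm{\delta}^2\end{pmatrix}
\end{equation*}
has one negative eigenvalue if $\beta<0$ and none if $\beta>0$. Choose $r$ of its eigenvalues $\lambda_1(\beta),\ldots,\lambda_r(\beta)$ by taking the negative one, if there is one, and then the positive ones with the largest values of $\psi$. Then
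\begin{equation*}
\max_{F\in\R^{r\times n}}D_\kl\bigl(\mu_2\circ F^{-1}\Vert\mu_1\circ F^{-1}\bigr)=\frac12\sup_{\beta\neq0}\Bigl(\sum_{j=1}^r\psi(\lambda_j(\beta))-\psi(\beta)\Bigr).
\end{equation*}
For each $\beta$, the chosen eigenvectors give features that retain at least the value on the right-hand side at $\beta$.
\end{theorem*}

For the R\'enyi divergences there are two parameters instead of one. A nonconvex problem in $r(n-r)$ variables is thus replaced by a search over one or two scalars. We also show how to carry out this search: an explicit grid of $O(N)$ points for the KL divergence, and of $O(N^2)$ points for the R\'enyi divergences, yields features that retain at least the fraction $1-6/N$ of the optimum. The size of the grid does not depend on $r$, on the dimension, or on the two measures. Corollary~\ref{cor:chernoff} treats the Bhattacharyya distance, the Hellinger metric and the Chernoff information.

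The second main contribution is Theorem~\ref{thm:complete}, which applies to all decision problems at once. Every set of $r$ features can be simulated, under both measures, from at most $r$ features that span a rational Krylov subspace with real poles. In the generic finite-dimensional case, the weight vectors of these features have the form
\begin{equation}
\label{eqn:anderson_bahadur}
(x_j\cC_1+y_j\cC_2)^{-1}(m_2-m_1),\quad x_j,y_j\in\R.
\end{equation}
For criteria such as the probability of misclassification or the symmetrised KL divergence, this leaves a search over $r$ real parameters. We do not obtain an eigenvalue formula for these criteria.

\subsection{Related literature}

The case of equal means is solved in \cite{KadotaShepp1967}, and for further divergences in \cite{Dwivedi2022} by means of eigenvalue interlacing. The related problem of optimal low-rank covariance updates is solved in \cite{Spantini2015} in finite dimensions and in \cite{CarereLie} on Hilbert spaces. From \cite{CarereLie} we take the formulation by spectral losses of the Feldman--Hajek operator, and the strategy of identifying stationary points with families of eigenvectors. The sequel \cite{CarereLieII} approximates posterior means, with the loss averaged over the data. Neither work considers feature selection for a given pair of measures.

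For $r=1$, Anderson and Bahadur \cite{AndersonBahadur1962} show that admissible linear classifiers have weight vectors of the form \eqref{eqn:anderson_bahadur}. Peterson and Mattson \cite{PetersonMattson1966} obtain the same form for general criteria. Minimising the probability of misclassification over $r$ features is studied in \cite{Guseman1975}, where a computational procedure is given for $r=1$.

For $r>1$ with different means and covariances, the methods we know of carry no guarantee of global optimality. Some assume that either the mean term or the covariance term dominates \cite{Henderson1969,Fukunaga1990}. Others optimise a surrogate criterion \cite{LoogDuin2004} or use local iterations \cite{ChoiLee2003,RuedaHerrera2008}. The closest recent work is that of Chen and Kortje \cite{ChenKortje2024}, which proposes two constructions for the KL divergence, one for large and one for small mean difference. They are optimal for equal covariances and for equal means respectively. In Bayesian dimension reduction, \cite{Zahm2022} minimises an upper bound on the KL error. The sharper bound of \cite{Li2024} is exact for Gaussian targets, and is minimised there by Riemannian gradient descent.

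Three tools that we use have their origin elsewhere. The embedding of Gaussian measures into positive matrices of one more dimension is due to Calvo and Oller \cite{CalvoOller1990}. Bordered matrices with a free corner entry are used for the trust region subproblem in \cite{RendlWolkowicz1997}. Rational Krylov subspaces were introduced by Ruhe \cite{Ruhe1984}.

\subsection{Outline}

Section~\ref{sec:formulation} defines linear features and states the two problems. Section~\ref{sec:divergences} gives a normal form for the divergence that the features retain. In Section~\ref{sec:optimal} we introduce the bordered operator and solve the problem for the KL and R\'enyi divergences. Section~\ref{sec:complete} treats general criteria. Appendix~\ref{sec:auxiliary} collects three facts from linear algebra, and Appendix~\ref{sec:proofs} contains the proofs.

\subsection{Notation}

Throughout, $\cH$ is a real separable Hilbert space and $r\in\N$ satisfies $1\leq r\leq\dim\cH\leq\infty$. For a finite-dimensional subspace $Z\subset\cH$, we write $P_Z$ for the orthogonal projector onto $Z$. For a vector $u$ and a self-adjoint operator $T$, we set $u_Z=P_Zu$ and $T_Z=P_ZT|_Z$. The functional $\ip{u}{\cdot}$ is denoted by $u^*$, and $T-t$ means $T-tI$. Eigenvalues are counted with multiplicity. The numbers $n_+(T)$ and $n_-(T)$ are the suprema of the dimensions of the subspaces on which the quadratic form of $T$ is positive definite and negative definite respectively.

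\section{Linear features of two Gaussian measures}
\label{sec:formulation}

\begin{assumption}
The measures $\mu_1=\cN(m_1,\cC_1)$ and $\mu_2=\cN(m_2,\cC_2)$ on $\cH$ are nondegenerate and equivalent.
\end{assumption}

In finite dimensions, this only says that $\cC_1$ and $\cC_2$ are invertible. By the Feldman--Hajek theorem, see \cite[Theorem 2.25]{DaPrato2014} and \cite[Section 3.1]{CarereLie},
\begin{equation*}
\delta=\cC_1^{-1/2}(m_2-m_1)\quad\text{and}\quad R=(\cC_1^{-1/2}\cC_2^{1/2})(\cC_1^{-1/2}\cC_2^{1/2})^*-I
\end{equation*}
are well-defined, the Feldman--Hajek operator $R$ is self-adjoint and Hilbert--Schmidt, and $I+R$ is positive with bounded inverse.

For $v=\cC_1^{1/2}h$, let $W_v(x)=\ip{x-m_1}{h}$. The map $v\mapsto W_v\in L^2(\mu_1+\mu_2)$ is bounded and so extends to all of $\cH$. Under $\mu_1$, the family $(W_v)_v$ is centred Gaussian with covariance $\ip{v}{v'}$. Under $\mu_2$, it is Gaussian with mean $\ip{\delta}{v}$ and covariance $\ip{(I+R)v}{v'}$. We call each $W_v$ a linear feature. Observing finitely many features amounts to observing $(W_v)_{v\in V}$ for a finite-dimensional subspace $V$, and this observation has the distributions
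\begin{equation*}
\mu_1^V=\cN(0,I),\qquad\mu_2^V=\cN(\delta_V,I+R_V)\qquad\text{on }V.
\end{equation*}
Continuous features correspond to $V\subset\ran\cC_1^{1/2}$. Since this range is dense, restricting to them does not change the supremum of a continuous criterion.

For $\rho\in(0,1)$, the R\'enyi divergence retained by $V$, in the normalisation of \cite{CarereLie}, is
\begin{equation*}
D_\rho(V)=-\frac{1}{\rho(1-\rho)}\log\int\Bigl(\frac{\mathrm{d}\mu_2^V}{\mathrm{d}\mu_1^V}\Bigr)^\rho\,\mathrm{d}\mu_1^V.
\end{equation*}
At the endpoints we set $D_1(V)=D_\kl(\mu_2^V\Vert\mu_1^V)$ and $D_0(V)=D_\kl(\mu_1^V\Vert\mu_2^V)$.

\begin{problem}[Optimal features]
\label{prob:optimal}
For $\rho\in[0,1]$, determine $D^\opt_{\rho,r}=\sup\{D_\rho(V):\dim V=r\}$ and find a subspace that attains it.
\end{problem}

\begin{problem}[Complete class]
\label{prob:complete}
Find a family of subspaces, described by a number of parameters that depends only on $r$, such that any $r$ features can be replaced by at most $r$ features from the family without loss in any decision problem about $\mu_1$ and $\mu_2$.
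\end{problem}

Up to additive constants, the features are the $L^2(\mu_1+\mu_2)$ limits of continuous affine functionals. Exchanging $\mu_1$ and $\mu_2$ therefore leaves the set of features unchanged, and it replaces $\rho$ by $1-\rho$. So there is no loss of generality in fixing $\rho\in[\frac12,1]$, which we do from now on.

\section{Divergences between the reduced measures}
\label{sec:divergences}

We first choose coordinates in which the mean term of $D_\rho$ is a squared norm. Put
\begin{equation*}
\gamma=\rho(1-\rho),\qquad Q=I+(1-\rho)R,\qquad T=RQ^{-1},\qquad u=Q^{-1/2}\delta,
\end{equation*}
and define the polynomials
\begin{equation*}
\sigma_1(t)=1-(1-\rho)t,\qquad\sigma_2(t)=1+\rho t,\qquad q(t)=\sigma_1(t)\sigma_2(t)=1+(2\rho-1)t-\gamma t^2.
\end{equation*}
They satisfy $\rho\sigma_1+(1-\rho)\sigma_2=1$. Let $t_-=-1/\rho$ and $t_+=1/(1-\rho)\in[2,\infty]$, so that $\cI=(t_-,t_+)$ is the interval on which $q>0$. The operator $T$ is compact and self-adjoint. Its spectrum lies in $\cI$, because $\sigma_1(T)=Q^{-1}$ and $\sigma_2(T)=(I+R)Q^{-1}$. For the KL divergence we simply have $T=R$ and $u=\delta$.

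By a \emph{parameter} we mean a pair $b=(b_1,b_2)\in\R^2$, with the restriction $b_1=1$ if $\rho=1$. Recall that $\psi(x)=x-1-\log\abs{x}$. For $b_1b_2\neq0$ and $q(t)\neq0$, we define
\begin{equation*}
\Psi(b)=\frac{\psi(b_1)}{2(1-\rho)}+\frac{\psi(b_2)}{2\rho},\qquad f(t)=\Psi(\sigma_1(t),\sigma_2(t)).
\end{equation*}
Here and below, a term $\psi(1)/0$ that occurs for $\rho=1$ is read as $0$. We have $\Psi(b)\geq0$ if $b_1,b_2>0$. Differentiation gives
\begin{equation}
\label{eqn:f_prime}
f(0)=0,\qquad f'(t)=\frac{t}{2q(t)}.
\end{equation}
On $\cI$, the function $f$ thus has the property $tf'(t)>0$ for $t\neq0$ that is used in \cite{CarereLie}. We shall also need that $f$ increases on $(-\infty,t_-)$ and decreases on $(t_+,\infty)$.

\begin{lemma}
\label{lemma:normal_form}
For every finite-dimensional subspace $Z\subset\cH$,
\begin{equation*}
D_\rho(Q^{-1/2}Z)=J(Z),\quad\text{where}\quad J(Z)=\tfrac12\norm{u_Z}^2+\tr f(T_Z).
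\end{equation*}
\end{lemma}

Problem~\ref{prob:optimal} is therefore the problem of maximising $J$ over the $r$-dimensional subspaces of $\cH$.

\section{Optimal features for the KL and R\'enyi divergences}
\label{sec:optimal}

We define the bordered operator in Section~\ref{subsec:bordered}, bound $J$ from both sides by its eigenvalues in Section~\ref{subsec:bounds}, and combine the bounds in Section~\ref{subsec:solution}. The proofs are in Appendix~\ref{subsec:proofs_optimal}.

\subsection{The bordered Feldman--Hajek operator}
\label{subsec:bordered}

With a parameter $b$ we associate
\begin{equation}
\label{eqn:ell}
s=\rho b_1+(1-\rho)b_2,\qquad c=b_2-b_1,\qquad\ell_b(t)=b_1\sigma_2(t)-b_2\sigma_1(t)=st-c.
\end{equation}
Conversely, $b_1=s-(1-\rho)c$ and $b_2=s+\rho c$. If $\rho=1$, then $s=1$. Whenever $\kappa=s+\gamma\norm{u}^2$ is positive, we define a compact self-adjoint operator on $\cH\oplus\R$ by
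\begin{equation}
\label{eqn:bordered}
A(b)=\begin{pmatrix}T&w\\ w^*&a\end{pmatrix},\qquad w=\frac{q(T)^{1/2}u}{\sqrt\kappa},\qquad a=\frac{c+(2\rho-1)\norm{u}^2-\gamma\ip{Tu}{u}}{\kappa}.
\end{equation}
Its eigenvalue problem is described by
\begin{equation*}
L(t)=\begin{pmatrix}T-t&u\\-q(t)u^*&\ell_b(t)\end{pmatrix},\qquad G(t)=\ip{(T-t)^{-1}u}{u},\qquad g(t)=\ell_b(t)+q(t)G(t).
\end{equation*}

\begin{lemma}
\label{lemma:bordered}
Let $b$ be a parameter with $\kappa>0$, and let $t\in\R$.
\begin{enumerate}
\item $(y,\eta)\in\ker(A(b)-t)$ if and only if $(q(T)^{-1/2}y,\kappa^{-1/2}\eta)\in\ker L(t)$.
\item If $t$ is not in the spectrum of $T$, then the Schur complement of $T-t$ in $A(b)-t$ is $-g(t)/\kappa$.
\item If $b_1b_2\neq0$, then no zero of $q$ is an eigenvalue of $A(b)$. For $i=1,2$, the number of eigenvalues at which $\sigma_i$ is negative is one if $b_i<0$ and zero if $b_i>0$.
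\end{enumerate}
\end{lemma}

We call an eigenvalue \emph{inner} if it lies in $\cI$, and \emph{outer} otherwise. By (iii), there is one outer eigenvalue for each negative entry of $b$.

\begin{remark}[Interpretation]
Suppose that $b_1,b_2>0$. Shift both measures by $-m_1$, and multiply the remaining mean by an observed centred Gaussian amplitude, whose variance is $1/b_2$ under the first measure and $1/b_1$ under the second. The result is a pair of centred Gaussian measures on $\cH\oplus\R$. The eigenvalues of their Feldman--Hajek operator are $t/\sigma_1(t)$, where $t$ ranges over the eigenvalues of $A(b)$. This motivates \eqref{eqn:bordered} but is not used in the proofs.
\end{remark}

\begin{definition}
\label{def:leading}
Let $\sB_r$ be the set of parameters $b$ with $\kappa>0$, $b_1b_2\neq0$ and at most $r$ negative entries. For $b\in\sB_r$, consider the families of $r$ linearly independent eigenvectors $(y_j,\eta_j)$ of $A(b)$ whose eigenvalues $t_1,\ldots,t_r$ include all outer eigenvalues. Such a family is \emph{leading} if it maximises $\sum_jf(t_j)$. For a leading family we set
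\begin{equation*}
\Phi_r(b)=\sum_{j=1}^rf(t_j)-\Psi(b),
\end{equation*}
and we let $Z(b)$ be any $r$-dimensional subspace of $\cH$ that contains $q(T)^{-1/2}y_1,\ldots,q(T)^{-1/2}y_r$.
\end{definition}

Leading families exist, because $f\geq0$ on $\cI$ and the eigenvalues can accumulate only at $0$, where $f$ vanishes. By \eqref{eqn:f_prime}, only the $r$ largest and the $r$ smallest eigenvalues of $A(b)$ need to be computed.

\subsection{Bounds on the retained divergence}
\label{subsec:bounds}

For a subspace $Z$ of dimension $r$, we define $\kappa_Z$, $A_Z(b)$, $L_Z$, $G_Z$ and $g_Z$ as above, with $(Z,T_Z,u_Z)$ in place of $(\cH,T,u)$ and with the same $b$. Lemma~\ref{lemma:bordered} applies to them if $\kappa_Z>0$. Note that $L_Z(t)$ is the compression of $L(t)$ to $Z\oplus\R$, whereas $A_Z(b)$ is in general not a compression of $A(b)$. The function
\begin{equation}
\label{eqn:chi}
\chi_Z(t)=\det L_Z(t)=\det(T_Z-t)\,g_Z(t)
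\end{equation}
is a polynomial of degree at most $r+1$. The following identity expresses all of $J(Z)$, including the mean term, through its factors.

\begin{lemma}
\label{lemma:identity}
Let $\dim Z=r$ and let $b$ be a parameter with $b_1b_2\neq0$. Suppose that $\prod_{j=1}^r(t_j-t)$ divides $\chi_Z(t)$, where $t_1,\ldots,t_r\in\R$. Then the quotient is $\ell_{\tilde b}$ for a parameter $\tilde b$, and
\begin{align}
\label{eqn:signs}
\tilde b_i\prod_{j=1}^r\sigma_i(t_j)&=b_i\det\sigma_i(T_Z)\neq0,\quad i=1,2,\\
\label{eqn:identity}
J(Z)&=\sum_{j=1}^rf(t_j)-\Psi(b)+\Psi(\tilde b).
\end{align}
\end{lemma}

We apply this identity twice. For $Z=Z(b)$, the remainder $\Psi(\tilde b)$ turns out to be nonnegative.

\begin{proposition}
\label{prop:lower}
For every $b\in\sB_r$, we have $J(Z(b))\geq\Phi_r(b)$.
\end{proposition}

For an arbitrary $Z$, we compare the roots of $\chi_Z$ with the eigenvalues of $A(b)$.

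\begin{proposition}
\label{prop:upper}
Let $\dim Z=r$ and let $b$ be a parameter with $b_1b_2\neq0$ and $\kappa_Z>0$. Suppose that $\chi_Z(\tau_0)=0$ for some $\tau_0\in\cI$. Then $b\in\sB_r$ and
\begin{equation*}
J(Z)\leq\Phi_r(b)+f(\tau_0)+\frac{\psi(\kappa_Z)}{2\gamma}.
\end{equation*}
\end{proposition}

The last two terms vanish if $\tau_0=0$ and $\kappa_Z=1$. These are two conditions on $b$, and for $\rho=1$ the second holds automatically. This explains the number of parameters. The next lemma shows that one finite set of parameters meets both conditions approximately for all $Z$. For $N\in\N$, put
\begin{equation*}
\varepsilon=\norm{u}^2/N,\qquad\Delta=\max\{\varepsilon,\sqrt\varepsilon\},
\end{equation*}
and let $\sG_N$ be the set of parameters with
\begin{equation}
\label{eqn:grid}
s\in\{1-i\gamma\varepsilon:\ i=-1,0,\ldots,N-1\},\qquad c\in\{j\Delta/48:\ j\in\mathbb{Z},\ \abs{j}\leq3072N\}.
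\end{equation}
This set has $O(N^2)$ elements, and $O(N)$ elements if $\rho=1$. We have not tried to optimise the constants.

\begin{lemma}
\label{lemma:grid}
For every $Z$ of dimension $r$, there exist $b\in\sG_N$ and $\tau_0\in\cI$ that satisfy the hypotheses of Proposition~\ref{prop:upper} and for which $f(\tau_0)+\psi(\kappa_Z)/(2\gamma)\leq3\varepsilon$.
\end{lemma}

\subsection{Optimal linear features}
\label{subsec:solution}

We can now solve Problem~\ref{prob:optimal}.

\begin{theorem}
\label{thm:main}
Let $\rho\in[\frac12,1]$.
\begin{enumerate}
\item The supremum $D^\opt_{\rho,r}$ is attained, and
\begin{equation*}
D^\opt_{\rho,r}=\sup_{b\in\sB_r}\Phi_r(b).
\end{equation*}
If $b$ maximises $\Phi_r$ over $\sB_r$, then $Q^{-1/2}Z(b)$ solves Problem~\ref{prob:optimal}.
\item If $b$ maximises $\Phi_r$ over the finite nonempty set $\sG_N\cap\sB_r$, then
\begin{equation*}
D_\rho(Q^{-1/2}Z(b))\geq\Phi_r(b)\geq D^\opt_{\rho,r}-\frac{3\norm{u}^2}{N}\geq\Bigl(1-\frac6N\Bigr)D^\opt_{\rho,r}.
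\end{equation*}
\item Let $Q^{-1/2}Z$ solve Problem~\ref{prob:optimal}. If $T_Z$ is singular, then $u\in Z$. If $T_Z$ is invertible, let $b$ be the parameter with
\begin{equation*}
s=1-\gamma\norm{u_Z}^2,\qquad c=\ip{T_Z^{-1}u_Z}{u_Z}.
\end{equation*}
Then $Z=\Span\{q(T)^{-1/2}y_j:j\leq r\}$ for $r$ eigenvectors $(y_j,\eta_j)$ of $A(b)$. If also $b_1b_2\neq0$, then these form a leading family and $b$ maximises $\Phi_r$ over $\sB_r$.
\end{enumerate}
\end{theorem}

By (iii), the supremum over $b$ is attained unless every solution has a singular $T_Z$ or has $b_1b_2=0$. Parts (i) and (ii) hold in these exceptional cases too.

The Bhattacharyya distance retained by $V$ is $\frac14D_{1/2}(V)$, and the squared Hellinger metric is $2-2\exp(-\frac14D_{1/2}(V))$. The Chernoff information is $C(V)=\max_{0\leq\rho\leq1}\rho(1-\rho)D_\rho(V)$. In the next statement, orders below $\frac12$ are handled by exchanging $\mu_1$ and $\mu_2$.

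\begin{corollary}
\label{cor:chernoff}
Theorem~\ref{thm:main} with $\rho=\frac12$ gives the optimal features for the Bhattacharyya distance and the Hellinger metric. Furthermore,
\begin{equation*}
\sup_{\dim V=r}C(V)=\sup_{0<\rho<1}\rho(1-\rho)D^\opt_{\rho,r}.
\end{equation*}
For $N>8$, maximising $\rho(1-\rho)\Phi_r(b)$ over the $O(N^3)$ pairs with $\rho\in\{\frac1N,\ldots,\frac{N-1}{N}\}$ and $b\in\sG_N\cap\sB_r$ gives features that retain at least the fraction $1-8/N$ of this supremum.
\end{corollary}

\begin{remark}[Bayesian dimension reduction]
\label{rmk:bayes}
Let $\mu_1$ be the prior and $\mu_2$ the posterior of a linear Gaussian inverse problem, for a given realisation of the data. In \cite{Zahm2022,Li2024}, the posterior is approximated by a measure $\nu$ whose density with respect to the prior depends only on the features in $V$. The chain rule gives
\begin{equation*}
D_\kl(\mu_2\Vert\nu)=D_\kl(\mu_2\Vert\mu_1)-D_1(V)+D_\kl(\mu_2^V\Vert\nu^V),
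\end{equation*}
where $\nu^V$ is the distribution of the features under $\nu$. The last term vanishes for the best $\nu$. Hence Theorem~\ref{thm:main} identifies the subspace that minimises the approximation error itself, and the minimal error is $D_\kl(\mu_2\Vert\mu_1)-D^\opt_{1,r}$.
\end{remark}

\subsection{Comparison with known cases and with local methods}

If the means agree, then $u=0$ and $\sG_N$ consists of the single parameter $(1,1)$, for which $A(b)=T\oplus0$ and $\Psi(b)=0$. Theorem~\ref{thm:main}(ii) then says that the $r$ eigenvectors of $T$ with the largest values of $f$ are optimal, as in \cite{KadotaShepp1967,Dwivedi2022}. If the covariances agree, then $T=0$, and the optimal subspaces are those that contain Fisher's direction $u$.

In general, if $t_j$ is not in the spectrum of $T$, then $q(T)^{-1/2}y_j$ is a multiple of $(T-t_j)^{-1}u$ by Lemma~\ref{lemma:bordered}(i). In finite dimensions, the corresponding feature has the weight vector
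\begin{equation*}
\bigl(\sigma_1(t_j)\cC_2-\sigma_2(t_j)\cC_1\bigr)^{-1}(m_2-m_1).
\end{equation*}
Each feature thus has the form \eqref{eqn:anderson_bahadur}, and a single eigenvalue problem determines the coefficients of all $r$ features.

\begin{example}
\label{ex:planar}
Let $\cH=\R^2$, $r=1$, $\rho=1$, $\mu_1=\cN(0,I)$ and
\begin{equation*}
m_2=\begin{pmatrix}1\\1/2\end{pmatrix},\qquad\cC_2=\begin{pmatrix}2&-1\\-1&1\end{pmatrix}.
\end{equation*}
On the line spanned by $(\cos\varphi,\sin\varphi)$, the retained divergence is
\begin{equation*}
\tfrac12\bigl(\cos\varphi+\tfrac12\sin\varphi\bigr)^2+f(\cos^2\varphi-\sin2\varphi).
\end{equation*}
At $\varphi=0$, its first derivative is $0$ and its second derivative is $-\frac34$. So this is a strict local maximum, with value $1-\frac12\log2\approx0.653$. It corresponds to $b=(1,2)$, for which $A(b)$ has the eigenvalues $3$, $1$ and $-\frac34$, and $\Phi_1(b)=f(3)-\frac12\psi(2)=1-\frac12\log2$. It is not a global maximum, since $\varphi=\pi/4$ gives $\frac5{16}+\frac12\log2\approx0.659$. Numerically, the global maximum is about $0.664$ and has the negative parameter $b_2\approx-0.89$.

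It is conjectured in \cite[Section 2.2]{Li2024} that every local minimiser of the error bound derived there is global. That bound equals the error in Remark~\ref{rmk:bayes} for Gaussian targets, so this example also disproves the conjecture.
\end{example}

\section{A complete class of linear features}
\label{sec:complete}

We turn to Problem~\ref{prob:complete}. The proofs are in Appendix~\ref{subsec:proofs_complete}.

\begin{definition}
Let $V,V'\subset\cH$ be finite-dimensional. We say that $V'$ \emph{dominates} $V$ if there is a linear map $K:V\rightarrow V'$ with $\norm{K}\leq1$ such that
\begin{equation*}
\ip{\delta}{Kv}=\ip{\delta}{v},\qquad\ip{RKv}{K\tilde v}=\ip{Rv}{\tilde v},\qquad v,\tilde v\in V.
\end{equation*}
\end{definition}

Domination is transitive. If $V'$ dominates $V$, then comparing means and covariances shows that the Markov kernel
\begin{equation}
\label{eqn:kernel}
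y\mapsto\cN(K^*y,I-K^*K)
\end{equation}
maps $\mu_i^{V'}$ to $\mu_i^V$ for both $i=1$ and $i=2$. So $V'$ is at least as informative as $V$ in the sense of Blackwell \cite{Blackwell1953}: every decision rule based on $V$ can be simulated from $V'$.

\begin{definition}
A subspace $V$ of dimension $k\geq0$ is a \emph{real rational Krylov subspace} if it has a basis $v_1,\ldots,v_k$ such that, for some $(\alpha_j,\beta_j)\in\R^2\setminus\{0\}$,
\begin{equation}
\label{eqn:krylov}
(\alpha_jI+\beta_jR)v_j\in\Span\bigl(\{\delta\}\cup\{v_i,Rv_i:\ i<j\}\bigr),\qquad j=1,\ldots,k.
\end{equation}
The points $-\alpha_j/\beta_j\in\R\cup\{\infty\}$ are its \emph{poles}.
\end{definition}

\begin{theorem}
\label{thm:complete}
Every finite-dimensional subspace $V\subset\cH$ is dominated by a real rational Krylov subspace of dimension at most $\dim V$.
\end{theorem}

Consequently, real rational Krylov subspaces of dimension at most $r$ suffice to optimise any criterion that is monotone under Markov kernels. This covers the probability of misclassification for any class probabilities, the power of the most powerful test at any level, and all $f$-divergences. The next result shows that the poles determine the subspace, apart from degenerate cases.

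\begin{proposition}
\label{prop:poles}
Let $V$ satisfy \eqref{eqn:krylov}. Put $p(t)=\prod_{j=1}^k(\alpha_j+\beta_jt)$ and $\mathcal{K}_k=\Span\{\delta,R\delta,\ldots,R^{k-1}\delta\}$. Then
\begin{equation*}
V\subset\{v\in\cH:\ p(R)v\in\mathcal{K}_k\}.
\end{equation*}
Equality holds if $p(R)$ is injective. It holds for every $p$ if $\dim\cH<\infty$ and $\delta$ is a cyclic vector of $R$.
\end{proposition}

If the poles $t_1,\ldots,t_k$ are finite, distinct and outside the spectrum of $R$, then partial fractions give $V=\Span\{(R-t_j)^{-1}\delta:j\leq k\}$. In finite dimensions, these are the features \eqref{eqn:anderson_bahadur}. We do not claim that the class in Theorem~\ref{thm:complete} is minimal.

\section{Conclusion}

We have determined the largest KL or R\'enyi divergence that $r$ linear features of two Gaussian measures can retain, with no assumption on the relative size of the mean and covariance differences. As in the case of equal means, the answer is given by spectral truncation. The operator to be truncated is a bordered version of the Feldman--Hajek operator, and it depends on one or two scalars. The number of eigenvalue problems needed to reach a given relative accuracy depends only on that accuracy.

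For general criteria we have reduced the search to $r$ real poles. We do not know whether the probability of misclassification can be minimised by a search over a number of parameters that is independent of $r$. The case of more than two measures is also not covered by our arguments.

\appendix

\section{Auxiliary results}
\label{sec:auxiliary}

The following three facts are standard.

\begin{lemma}
\label{lemma:schur}
Let $B$ be a bounded self-adjoint operator on $\cH$ with bounded inverse, $y\in\cH$ and $e\in\R$. Then $\bigl(\begin{smallmatrix}B&y\\y^*&e\end{smallmatrix}\bigr)$ is congruent to the direct sum of $B$ and the Schur complement $e-\ip{B^{-1}y}{y}$.
\end{lemma}

\begin{proof}
Substitute $(x,\xi)\mapsto(x-\xi B^{-1}y,\xi)$ in the quadratic form.
\end{proof}

\begin{lemma}
\label{lemma:inverse}
If in addition $B$ is positive, then $\ip{(B_Z)^{-1}y_Z}{y_Z}\leq\ip{B^{-1}y}{y}$ for every finite-dimensional subspace $Z$.
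\end{lemma}

\begin{proof}
The two sides are the maxima of $2\ip{y}{x}-\ip{Bx}{x}$ over $x\in Z$ and over $x\in\cH$.
\end{proof}

\begin{lemma}
\label{lemma:order}
If $B(t)$ is a square matrix with polynomial entries and $\dim\ker B(t_0)\geq k$, then $(t-t_0)^k$ divides $\det B(t)$.
\end{lemma}

\begin{proof}
In a basis whose first $k$ vectors lie in $\ker B(t_0)$, each of the first $k$ columns is divisible by $t-t_0$.
\end{proof}

\section{Proofs of results}
\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:divergences}}

\begin{proof}[Proof of Lemma~\ref{lemma:normal_form}]
Let $(z_j)_j$ be an orthonormal basis of $Z$ with $T_Zz_j=\theta_jz_j$, and let $u_j=\ip{u}{z_j}$. Since $\sigma_1$ and $\sigma_2$ are affine, the compression of $\sigma_i(T)$ to $Z$ is $\sigma_i(T_Z)$. The features $W_{Q^{-1/2}z_j}$ are therefore independent under both measures. Their distributions are $\cN(0,\sigma_1(\theta_j))$ under $\mu_1$ and $\cN(u_j,\sigma_2(\theta_j))$ under $\mu_2$. Denote the two densities by $p_1$ and $p_2$. For $\rho<1$, a Gaussian integral and the identity $\rho\sigma_1+(1-\rho)\sigma_2=1$ give
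\begin{equation*}
\int_\R p_2^\rho p_1^{1-\rho}=\sigma_1(\theta_j)^{\rho/2}\sigma_2(\theta_j)^{(1-\rho)/2}e^{-\gamma u_j^2/2}=\exp\bigl(-\gamma(\tfrac12u_j^2+f(\theta_j))\bigr).
\end{equation*}
For $\rho=1$, the KL divergence is $\frac12(u_j^2+\theta_j-\log(1+\theta_j))=\frac12u_j^2+f(\theta_j)$. The claim follows because these divergences are additive over independent coordinates.
\end{proof}

\subsection{Proofs of Section~\ref{sec:optimal}}
\label{subsec:proofs_optimal}

\begin{proof}[Proof of Lemma~\ref{lemma:bordered}]
Let $\pi_t(x)=2\rho-1-\gamma(x+t)$. By the definitions of $q$, $\kappa$ and $a$,
\begin{equation}
\label{eqn:division}
q(x)=q(t)+(x-t)\pi_t(x),\qquad\ell_b(t)=\kappa(t-a)+\ip{\pi_t(T)u}{u}.
\end{equation}

(i) Write $y=q(T)^{1/2}z$ and $\eta=\kappa^{1/2}\xi$. The equation $(A(b)-t)(y,\eta)=0$ is equivalent to
\begin{equation*}
(T-t)z+\xi u=0,\qquad\ip{q(T)u}{z}+\kappa(a-t)\xi=0.
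\end{equation*}
If the first equation holds, then by \eqref{eqn:division} the left-hand side of the second is
\begin{equation*}
q(t)\ip{u}{z}-\xi\ip{\pi_t(T)u}{u}+\kappa(a-t)\xi=q(t)\ip{u}{z}-\ell_b(t)\xi.
\end{equation*}
So the two equations are equivalent to $L(t)(z,\xi)=0$.

(ii) By \eqref{eqn:division}, the Schur complement is
\begin{equation*}
a-t-\kappa^{-1}\ip{q(T)(T-t)^{-1}u}{u}=a-t-\kappa^{-1}\bigl(q(t)G(t)+\ip{\pi_t(T)u}{u}\bigr)=-g(t)/\kappa.
\end{equation*}

(iii) The operator $T-t_-$ is positive with bounded inverse. By (ii) and \eqref{eqn:ell}, its Schur complement is $b_2\sigma_1(t_-)/\kappa$, which has the sign of $b_2$. By Lemma~\ref{lemma:schur}, $A(b)-t_-$ is invertible and has one negative eigenvalue if $b_2<0$ and none if $b_2>0$. This is the claim for $i=2$. If $\rho<1$, then $T-t_+$ is negative and its Schur complement is $-b_1\sigma_2(t_+)/\kappa$, which gives the claim for $i=1$ in the same way. If $\rho=1$, then $\sigma_1=1=b_1$ and there is nothing to prove for $i=1$.
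\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:identity}]
The quotient has degree at most one, so it equals $\ell_{\tilde b}(t)=\tilde st-\tilde c$ for a unique $\tilde b\in\R^2$. By \eqref{eqn:chi},
\begin{equation}
\label{eqn:factorisation}
\det(T_Z-t)\bigl(\ell_b(t)+q(t)G_Z(t)\bigr)=\ell_{\tilde b}(t)\prod_{j=1}^r(t_j-t).
\end{equation}
As $t\rightarrow\infty$, we have $G_Z(t)=-\norm{u_Z}^2/t+O(t^{-2})$. Comparing the coefficients of $t^{r+1}$ gives
\begin{equation}
\label{eqn:slope}
\tilde s=s+\gamma\norm{u_Z}^2.
\end{equation}
For $\rho=1$ this says that $\tilde b_1=1$. So $\tilde b$ is a parameter, and for $\rho=1$ we have \eqref{eqn:signs} with $i=1$.

Now evaluate \eqref{eqn:factorisation} at $t_-$. There $q$ vanishes, $\ell_b(t_-)=-b_2\sigma_1(t_-)$, and $x-t_-=\sigma_2(x)/\rho$ for all $x$. This gives \eqref{eqn:signs} for $i=2$. For $\rho<1$, evaluating at $t_+$ gives it for $i=1$. The right-hand side of \eqref{eqn:signs} is nonzero because $\sigma_i(T_Z)$ is positive definite. Hence all terms in \eqref{eqn:identity} are defined.

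If $\rho<1$, then
\begin{align*}
2\gamma\Psi(b)&=s-1-\rho\log\abs{b_1}-(1-\rho)\log\abs{b_2},\\
2\gamma f(t)&=-\rho\log\abs{\sigma_1(t)}-(1-\rho)\log\abs{\sigma_2(t)}.
\end{align*}
With \eqref{eqn:slope} and \eqref{eqn:signs}, we obtain
\begin{equation*}
2\gamma\bigl(\Psi(\tilde b)-\Psi(b)\bigr)=\gamma\norm{u_Z}^2+2\gamma\tr f(T_Z)-2\gamma\sum_jf(t_j),
\end{equation*}
which is \eqref{eqn:identity}.

If $\rho=1$, then as $t\rightarrow\infty$,
\begin{equation*}
g_Z(t)=t-c-\norm{u_Z}^2+O(t^{-1}),\qquad\frac{\det(T_Z-t)}{\prod_j(t_j-t)}=1-\frac{\tr T_Z-\sum_jt_j}{t}+O(t^{-2}).
\end{equation*}
So \eqref{eqn:factorisation} gives $\tilde b_2-b_2=\tilde c-c=\norm{u_Z}^2+\tr T_Z-\sum_jt_j$. With \eqref{eqn:signs}, it follows that
\begin{equation*}
2\bigl(\Psi(\tilde b)-\Psi(b)\bigr)=\tilde b_2-b_2-\log\abs{\tilde b_2/b_2}=2J(Z)-2\sum_jf(t_j).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
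Let $Z=Z(b)$, let $(y_j,\eta_j)$ and $t_j$ be as in Definition~\ref{def:leading}, and put $(z_j,\xi_j)=(q(T)^{-1/2}y_j,\kappa^{-1/2}\eta_j)$. These $r$ vectors are linearly independent and lie in $Z\oplus\R$. By Lemma~\ref{lemma:bordered}(i) we have $L(t_j)(z_j,\xi_j)=0$, and hence $L_Z(t_j)(z_j,\xi_j)=0$. By Lemma~\ref{lemma:order}, $\prod_j(t_j-t)$ divides $\chi_Z$, so Lemma~\ref{lemma:identity} applies.

The $t_j$ include all outer eigenvalues of $A(b)$. By Lemma~\ref{lemma:bordered}(iii), $\prod_j\sigma_i(t_j)$ therefore has the sign of $b_i$. Since $\det\sigma_i(T_Z)>0$, \eqref{eqn:signs} shows that $\tilde b_1,\tilde b_2>0$. Thus $\Psi(\tilde b)\geq0$, and \eqref{eqn:identity} gives $J(Z)=\Phi_r(b)+\Psi(\tilde b)\geq\Phi_r(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We have $\kappa\geq\kappa_Z>0$, so both $A=A(b)$ and $A_Z=A_Z(b)$ are defined.

\textbf{Step 1}: expression of $J(Z)$ by the eigenvalues of $A_Z$.

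By Lemma~\ref{lemma:bordered}(ii) and \eqref{eqn:chi}, $\chi_Z(t)=-\kappa_Z\det(A_Z-t)$. So $\tau_0$ is an eigenvalue of $A_Z$. Let $\tau_1,\ldots,\tau_r$ be the others. As $\tau_0$ is inner, they include all outer eigenvalues of $A_Z$. By Lemma~\ref{lemma:bordered}(iii), $b$ has at most $r$ negative entries, and so $b\in\sB_r$. Moreover,
\begin{equation*}
\chi_Z(t)=\kappa_Z(t-\tau_0)\prod_{j=1}^r(\tau_j-t).
\end{equation*}
Lemma~\ref{lemma:identity} applies with $\tilde b=\kappa_Z(\sigma_1(\tau_0),\sigma_2(\tau_0))$, for which $\Psi(\tilde b)=f(\tau_0)+\psi(\kappa_Z)/(2\gamma)$. Therefore
\begin{equation}
\label{eqn:upper_identity}
J(Z)=\sum_{j=1}^rf(\tau_j)-\Psi(b)+f(\tau_0)+\frac{\psi(\kappa_Z)}{2\gamma}.
\end{equation}
It remains to find $r$ eigenvalues $t_j$ of $A$, including all outer ones, with $f(t_j)\geq f(\tau_j)$ for each $j$.

\textbf{Step 2}: comparison of the outer eigenvalues.

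If $b_2<0$, then $A_Z$ and $A$ each have exactly one eigenvalue below $t_-$, say $\tau$ and $t'$. The operator $T-\tau$ is positive, so $G_Z(\tau)\leq G(\tau)$ by Lemma~\ref{lemma:inverse}. Since $q(\tau)<0$, we get $g(\tau)\leq g_Z(\tau)=0$. By Lemma~\ref{lemma:bordered}(ii) and Lemma~\ref{lemma:schur}, $A-\tau\geq0$. Hence $\tau\leq t'<t_-$, and $f(\tau)\leq f(t')$ because $f$ increases on $(-\infty,t_-)$.

If $b_1<0$, let $\tau$ and $t'$ be the eigenvalues above $t_+$. Lemma~\ref{lemma:inverse} applied to $\tau-T$ gives $G(\tau)\leq G_Z(\tau)$. Since $q(\tau)<0$, we get $g(\tau)\geq0$ and so $A-\tau\leq0$. Hence $t_+<t'\leq\tau$, and $f(\tau)\leq f(t')$ because $f$ decreases on $(t_+,\infty)$.

\textbf{Step 3}: comparison of the inner eigenvalues.

Let $t\in\cI$ be nonzero and outside the spectra of $T$ and $T_Z$. This excludes only countably many points. Consider
\begin{equation*}
E(t)=\begin{pmatrix}T-t&\sqrt{q(t)}\,u\\\sqrt{q(t)}\,u^*&-\ell_b(t)\end{pmatrix}
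\end{equation*}
and its compression $E_Z(t)$ to $Z\oplus\R$. Their Schur complements are $-g(t)$ and $-g_Z(t)$. By Lemma~\ref{lemma:bordered}(ii) and Lemma~\ref{lemma:schur},
\begin{equation*}
n_\pm(A_Z-t)=n_\pm(E_Z(t))\leq n_\pm(E(t))=n_\pm(A-t).
\end{equation*}
For $t>0$, this says that $A$ has at least as many eigenvalues above $t$ as $A_Z$. Both have the same number above $t_+$, so the same comparison holds for the inner eigenvalues. Since $t$ ranges over a dense subset of $(0,t_+)$, whenever $A_Z$ has a $j$-th largest positive inner eigenvalue, $A$ has one that is at least as large. Likewise, by taking $t<0$, whenever $A_Z$ has a $j$-th smallest negative inner eigenvalue, $A$ has one that is at least as small. By \eqref{eqn:f_prime}, the value of $f$ does not decrease in either case.

Together with Step 2, this assigns eigenvalues $t_j$ of $A$ injectively to the nonzero $\tau_j$, and it uses all outer eigenvalues of $A$. To the $\tau_j$ that equal $0$ we assign any unused eigenvalues of $A$. These exist because $\dim(\cH\oplus\R)>r$, and $f$ is nonnegative on them because they are inner. Hence $\sum_{j=1}^rf(\tau_j)-\Psi(b)\leq\Phi_r(b)$, and \eqref{eqn:upper_identity} completes the proof.
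\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:grid}]
If $u=0$, take $b=(1,1)$. Then $\kappa_Z=1$ and $\chi_Z(t)=t\det(T_Z-t)$, so $\tau_0=0$ has the required properties. Now let $M=\norm{u}^2>0$, and note that $M=N\varepsilon\leq N\Delta$.

\textbf{Step 1}: choice of $s$ and of an interval for $\tau_0$.

Take $i=\lfloor\norm{u_Z}^2/\varepsilon\rfloor-1$ in \eqref{eqn:grid}. Then $\abs{s}\leq1+\gamma M$ and $1+\gamma\varepsilon\leq\kappa_Z\leq1+2\gamma\varepsilon$. As $\psi(x)\leq x-1$ for $x\geq1$, we have $\psi(\kappa_Z)/(2\gamma)\leq\varepsilon$.

Let $d=\min\{\Delta,t_+/2\}$. On $[0,d]$ we have $\sigma_1\geq\frac12$ and $\sigma_2(t)\geq1+t/2$, so $f'(t)\leq\min\{t,2\}$. Hence $f\leq\min\{\Delta^2/2,2\Delta\}\leq2\varepsilon$ on $[0,d]$. It therefore suffices to find $c$ in \eqref{eqn:grid} such that $b_1b_2\neq0$ and $\chi_Z$ has a root in $[0,d]$. We shall use the bounds
\begin{equation}
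\label{eqn:d_bounds}
\kappa_Zd\geq\Delta/4,\qquad M(1+d)\leq2N\Delta d.
\end{equation}
The first is clear if $d=\Delta$. Otherwise $\kappa_Zd\geq(1+\gamma\varepsilon)/(2-2\rho)\geq1+\varepsilon/4\geq\Delta/4$. For the second, $t_+\geq2$ implies $\min\{d,1\}=\min\{\Delta,1\}=\varepsilon/\Delta$, so that $(1+d)/d\leq2\Delta/\varepsilon$.

\textbf{Step 2}: a differential inequality.

Consider the rational function $h(t)=st+q(t)G_Z(t)$. By \eqref{eqn:chi}, every solution of $h(t)=c$ is a root of $\chi_Z$. Let $\theta_j$ and $u_j$ be as in the proof of Lemma~\ref{lemma:normal_form}. By the first identity in \eqref{eqn:division},
\begin{equation*}
h'(t)=\kappa_Z+\sum_j\frac{q(\theta_j)u_j^2}{(\theta_j-t)^2}\geq\kappa_Z.
\end{equation*}
Let $t\in[0,d]$ be different from all $\theta_j$. Then $0<q(t)\leq1+d$. Since $\gamma d\leq\frac12$, we have $\abs{st}\leq\Delta+M/2$. In $q(t)G_Z(t)=q(t)\sum_ju_j^2/(\theta_j-t)$, the terms with $\abs{\theta_j-t}\geq q(t)/2$ contribute at most $2M$ in absolute value. For the other terms we have $q(\theta_j)\geq q(t)/2$, because $q'=\rho\sigma_1-(1-\rho)\sigma_2$ is bounded by $1$ in absolute value on $\cI$. By the Cauchy--Schwarz inequality, the square of their contribution is at most $2Mq(t)h'(t)$. Altogether, and by \eqref{eqn:d_bounds},
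\begin{equation*}
\abs{h(t)}\leq\Delta+\tfrac52M+\sqrt{2M(1+d)h'(t)}\leq4N\Delta+\sqrt{4N\Delta d\,h'(t)}.
\end{equation*}
Put $\Theta=64N\Delta$. If $\abs{h(t)}>\Theta$, then the last square root is at least $\abs{h(t)}/2$, which gives
\begin{equation}
\label{eqn:riccati}
\Bigl(-\frac1h\Bigr)'(t)=\frac{h'(t)}{h(t)^2}\geq\frac{4}{\Theta d}.
\end{equation}

\textbf{Step 3}: choice of $c$.

Let $O$ be the set of $t\in[0,d]$ at which $\abs{h}>\Theta$ or $h$ has a pole. It is a finite union of relatively open intervals. We claim that the values of $h$ on $[0,d]$ include a closed subinterval of $[-\Theta,\Theta]$ of length $\Delta/16$.

Suppose that $O$ has at least two components. Between two consecutive ones lies a closed interval on which $\abs{h}\leq\Theta$, with equality at its ends. As $h'>0$, this interval is not a single point, and $h$ increases on it from $-\Theta$ to $\Theta$. The claim follows.

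Otherwise $O$ is empty or an interval. On $O$, the function $-1/h$ is smooth, takes values in $(-1/\Theta,1/\Theta)$, and satisfies \eqref{eqn:riccati} by continuity. So $O$ has length at most $d/2$, and $[0,d]\setminus O$ contains a closed interval of length $d/4$. On that interval $\abs{h}\leq\Theta$, and $h$ increases by at least $\kappa_Zd/4\geq\Delta/16$. This proves the claim.

The values of $c$ in \eqref{eqn:grid} are the multiples of $\Delta/48$ in $[-\Theta,\Theta]$. At least three of them are thus values of $h$ on $[0,d]$. For the given $s$, at most two values of $c$ lead to $b_1b_2=0$, so one of the three is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1}: existence of a solution.

The linear maps $U:\R^r\rightarrow\cH$ with $\norm{U}\leq1$ form a weakly compact set. On this set, $U\mapsto(U^*\delta,U^*RU)$ is weakly continuous because $R$ is compact, and $I+U^*RU=U^*(I+R)U+I-U^*U$ is positive definite. So the divergence of order $\rho$ of $\cN(U^*\delta,I+U^*RU)$ from $\cN(0,I)$ attains its maximum at some $U$. The maximum is at least $D^\opt_{\rho,r}$, since the set contains all isometries. Let $V\supset\ran U$ have dimension $r$. The kernel \eqref{eqn:kernel} with $K=U$ maps $\mu_1^V$ and $\mu_2^V$ to the two measures just considered. By the data processing inequality, $D_\rho(V)\geq D^\opt_{\rho,r}$.

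\textbf{Step 2}: proof of (i) and (ii).

By Lemma~\ref{lemma:normal_form} and Proposition~\ref{prop:lower},
\begin{equation}
\label{eqn:sandwich}
\Phi_r(b)\leq D_\rho(Q^{-1/2}Z(b))\leq D^\opt_{\rho,r},\qquad b\in\sB_r.
\end{equation}
Applying Lemma~\ref{lemma:grid} and Proposition~\ref{prop:upper} to a maximiser of $J$ gives $b\in\sG_N\cap\sB_r$ with $\Phi_r(b)\geq D^\opt_{\rho,r}-3\norm{u}^2/N$. Every subspace $Z$ that contains $u$ has $J(Z)\geq\frac12\norm{u}^2$, so $\norm{u}^2\leq2D^\opt_{\rho,r}$. This proves (ii). Letting $N\rightarrow\infty$ and using \eqref{eqn:sandwich} proves (i).

\textbf{Step 3}: the stationarity condition.

Let $Z$ maximise $J$, let $U:\R^r\rightarrow\cH$ be an isometry onto $Z$, and let $Y:\R^r\rightarrow Z^\perp$ be linear. For small $x\in\R$, the map $U+xY$ differs by $O(x^2)$ from an isometry with the same range. Differentiating $J$ along these ranges at $x=0$ gives
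\begin{equation*}
\ip{U^*u}{Y^*u}+2\tr\bigl(f'(U^*TU)U^*TY\bigr)=0.
\end{equation*}
As $Y$ is arbitrary, \eqref{eqn:f_prime} yields
\begin{equation}
\label{eqn:stationary}
(I-P_Z)\bigl(T\,T_Zq(T_Z)^{-1}z+\ip{u}{z}u\bigr)=0,\qquad z\in Z.
\end{equation}

\textbf{Step 4}: proof of (iii).

Suppose that $T_Zz=0$ for some nonzero $z\in Z$ and that $u\notin Z$. Then \eqref{eqn:stationary} gives $\ip{u}{z}=0$, so $Z'=Z\cap z^\perp$ satisfies $J(Z')=J(Z)$. Enlarging $Z'$ to the $r$-dimensional space $Z'+\Span\{u\}$ strictly increases the mean term of $J$. It does not decrease the trace term, by Lemma~\ref{lemma:normal_form} with $u=0$ and the data processing inequality. This contradicts the optimality of $Z$.

Now let $T_Z$ be invertible and let $b$ be as in (iii). Then $\kappa\geq\kappa_Z=1$. With $z_0=-T_Z^{-1}u_Z$, we have $L_Z(0)(z_0,1)=0$. By Lemma~\ref{lemma:bordered}(i), $(q(T_Z)^{1/2}z_0,1)$ is an eigenvector of $A_Z(b)$ with eigenvalue $\tau_0=0$. Complete it to an orthogonal eigenbasis by vectors $(q(T_Z)^{1/2}z_j,\xi_j)$ with eigenvalues $\tau_j$, $j=1,\ldots,r$. Then $L_Z(\tau_j)(z_j,\xi_j)=0$, and orthogonality to the first vector says that
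\begin{equation*}
\xi_j=\ip{u_Z}{q(T_Z)T_Z^{-1}z_j}.
\end{equation*}
As $\xi_j$ depends linearly on $z_j$, the vectors $z_1,\ldots,z_r$ are linearly independent and span $Z$. Taking $z=q(T_Z)T_Z^{-1}z_j$ in \eqref{eqn:stationary} gives $(I-P_Z)(Tz_j+\xi_ju)=0$. Hence $L(\tau_j)(z_j,\xi_j)=0$. By Lemma~\ref{lemma:bordered}(i), the vectors $(y_j,\eta_j)=(q(T)^{1/2}z_j,\kappa^{1/2}\xi_j)$ are linearly independent eigenvectors of $A(b)$ with eigenvalues $\tau_j$.

Finally, let $b_1b_2\neq0$. By Lemma~\ref{lemma:bordered}(iii), $A(b)$ and $A_Z(b)$ have equally many outer eigenvalues, so $\tau_1,\ldots,\tau_r$ include all those of $A(b)$. By \eqref{eqn:upper_identity}, Proposition~\ref{prop:upper} and \eqref{eqn:sandwich}, we have $b\in\sB_r$ and
\begin{equation*}
D^\opt_{\rho,r}=J(Z)=\sum_{j=1}^rf(\tau_j)-\Psi(b)\leq\Phi_r(b)\leq D^\opt_{\rho,r}.
\end{equation*}
So the family is leading and $b$ maximises $\Phi_r$.
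\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chernoff}]
The Bhattacharyya distance and the Hellinger metric are increasing functions of $D_{1/2}$. The formula for the Chernoff information follows by exchanging two suprema. For fixed $V$, the function $\rho\mapsto\rho(1-\rho)D_\rho(V)$ is nonnegative on $[0,1]$, and it is concave by H\"older's inequality. Let $\rho_*$ be a maximiser, and assume by symmetry that $\frac12\leq\rho_*<1$. At $\rho=\lfloor N\rho_*\rfloor/N$, concavity shows that the value is at least $(\rho/\rho_*)C(V)\geq(1-2/N)C(V)$. By Theorem~\ref{thm:main}(ii), the largest value of $\rho(1-\rho)\Phi_r(b)$ over the given pairs is therefore at least $(1-2/N)(1-6/N)C(V)\geq(1-8/N)C(V)$, for every $V$ of dimension $r$. By \eqref{eqn:sandwich}, the Chernoff information of the corresponding features is at least this value.
\end{proof}

\subsection{Proofs of Section~\ref{sec:complete}}
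\label{subsec:proofs_complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We use induction on $k=\dim V$, for all triples $(\cH,\delta,R)$ with $R$ compact and self-adjoint. The case $k=0$ is trivial, so let $k\geq1$.

\textbf{Step 1}: a dominating subspace.

Let $U_0:\R^k\rightarrow\cH$ be an isometry onto $V$. The linear maps $U:\R^k\rightarrow\cH$ with
\begin{equation}
\label{eqn:constraints}
U^*U\leq I,\qquad U^*RU=U_0^*RU_0,\qquad U^*\delta=U_0^*\delta
\end{equation}
form a nonempty weakly compact set. Let $U$ minimise the weakly lower semicontinuous function $\tr U^*U$ on it. The map $K=UU_0^*|_V$ shows that $V_1=\ran U$ dominates $V$. If $U$ is not injective, then $\dim V_1<k$ and the induction hypothesis finishes the proof. So assume that $U$ is injective.

\textbf{Step 2}: Lagrange multipliers.

We show that there are symmetric $k\times k$ matrices $\Lambda\geq0$ and $\Gamma$, not both zero, and a vector $\omega\in\R^k$, such that
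\begin{equation}
\label{eqn:lagrange}
U\Lambda+RU\Gamma+\delta\omega^*=0.
\end{equation}
The derivative at $U$ of the equality constraints in \eqref{eqn:constraints} is
\begin{equation*}
\mathcal{L}:Y\mapsto(U^*RY+Y^*RU,\ Y^*\delta),
\end{equation*}
with values in the product of the symmetric matrices and $\R^k$. If $\delta=0$, we omit the second component.

If $\mathcal{L}$ is not surjective, then a nonzero element orthogonal to its range gives \eqref{eqn:lagrange} with $\Lambda=0$. Here $\Gamma\neq0$, since the second component is present only if $\delta\neq0$.

Let $\mathcal{L}$ be surjective. By the implicit function theorem, each $Y\in\ker\mathcal{L}$ is tangent to a curve $U_x=U+xY+o(x)$ that satisfies the equality constraints. If $U^*Y+Y^*U$ were negative definite, then $U_x^*U_x<U^*U$ for small $x>0$, contrary to the choice of $U$. So the subspace $\{U^*Y+Y^*U:Y\in\ker\mathcal{L}\}$ does not meet the open cone of negative definite matrices. By the separation theorem, it is orthogonal to some nonzero $\Lambda\geq0$. The functional $Y\mapsto\tr(\Lambda U^*Y)$ then vanishes on $\ker\mathcal{L}$ and so factors through $\mathcal{L}$. This gives \eqref{eqn:lagrange}.

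\textbf{Step 3}: the first basis vector.

The subspace $\mathcal{F}=(\ker\Lambda\cap\ker\Gamma)^\perp$ of $\R^k$ is nonzero and invariant under $\Lambda$ and $\Gamma$. If $\Lambda x=0$ for some nonzero $x\in\mathcal{F}$, put $y=\Gamma x$ and $(\alpha_1,\beta_1)=(0,1)$. Otherwise $\Lambda$ is positive definite on $\mathcal{F}$, so $\Gamma x=\beta_1\Lambda x$ for some $\beta_1\in\R$ and nonzero $x\in\mathcal{F}$. In that case put $y=\Lambda x$ and $\alpha_1=1$. In both cases $y\neq0$, $\Lambda x=\alpha_1y$ and $\Gamma x=\beta_1y$. Applying \eqref{eqn:lagrange} to $x$ shows that the nonzero vector $v_1=Uy\in V_1$ satisfies
\begin{equation}
\label{eqn:first_vector}
(\alpha_1I+\beta_1R)v_1\in\Span\{\delta\}.
\end{equation}

\textbf{Step 4}: the induction step.

Let $P$ be the orthogonal projector onto $\cH'=v_1^\perp$, and let $R'=PR|_{\cH'}$. By \eqref{eqn:first_vector}, $PRv_1$ is a multiple of $P\delta$ if $\beta_1\neq0$, and $P\delta=0$ if $\beta_1=0$. So $\Span\{P\delta,PRv_1\}=\Span\{\delta'\}$ for some $\delta'\in\cH'$, which may be zero.

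The subspace $V_2=V_1\cap\cH'$ has dimension $k-1$. By the induction hypothesis for $(\cH',\delta',R')$, it is dominated through a map $K'$ by a real rational Krylov subspace $V_3\subset\cH'$ for that triple, with basis $v_2,\ldots,v_l$ and $l\leq k$. Extend $K'$ to $V_1$ by $v_1\mapsto v_1$. The extension has norm at most one. Since $K'$ preserves $\ip{\delta'}{\cdot}$, it preserves $\ip{\delta}{\cdot}$ and $\ip{Rv_1}{\cdot}$ on $V_2$. It also preserves the form of $R$ on $V_2$. Hence $\Span\{v_1\}\oplus V_3$ dominates $V_1$, and therefore $V$.

Finally, $\delta'\in\Span\{\delta,v_1,Rv_1\}$, and $Rv-R'v\in\Span\{v_1\}$ for all $v\in\cH'$. So the relations \eqref{eqn:krylov} for $(\delta',R')$ and $v_2,\ldots,v_l$, together with \eqref{eqn:first_vector}, imply the relations \eqref{eqn:krylov} for $(\delta,R)$ and $v_1,\ldots,v_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
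Let $p_j(t)=\prod_{i\leq j}(\alpha_i+\beta_it)$, $V_j=\Span\{v_i:i\leq j\}$ and $\mathcal{K}_0=\{0\}$. We show by induction that $p_j(R)V_j\subset\mathcal{K}_j$, the case $j=0$ being trivial. If this holds for $j-1$, then $p_{j-1}(R)$ maps $\delta$, $V_{j-1}$ and $RV_{j-1}$ into $\mathcal{K}_j$. By \eqref{eqn:krylov}, $p_j(R)v_j\in\mathcal{K}_j$. Also $p_j(R)V_{j-1}\subset(\alpha_jI+\beta_jR)\mathcal{K}_{j-1}\subset\mathcal{K}_j$. This proves the inclusion.

For equality it suffices that the preimage of $\mathcal{K}_k$ under $p(R)$ has dimension at most $k$. This is clear if $p(R)$ is injective. Let $\dim\cH<\infty$ and let $\delta$ be cyclic. Then the eigenvalues of $R$ are simple, and $\delta$ has a nonzero component along each eigenvector. If exactly $e$ eigenvalues are roots of $p$, then $\dim\ker p(R)=e\leq k$. The space $\mathcal{K}_k\cap\ran p(R)$ consists of the vectors $\phi(R)\delta$, where $\phi$ is a polynomial of degree less than $k$ that vanishes at these $e$ eigenvalues. Its dimension is at most $k-e$, so the preimage has dimension at most $k$.
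\end{proof}

\begin{thebibliography}{99}

\bibitem{AndersonBahadur1962}
T.~W. Anderson and R.~R. Bahadur.
Classification into two multivariate normal distributions with different covariance matrices.
\emph{Ann. Math. Statist.}, 33(2):420--431, 1962.

\bibitem{Blackwell1953}
D.~Blackwell.
Equivalent comparisons of experiments.
\emph{Ann. Math. Statist.}, 24(2):265--272, 1953.

\bibitem{CalvoOller1990}
M.~Calvo and J.~M. Oller.
A distance between multivariate normal distributions based in an embedding into the Siegel group.
\emph{J. Multivariate Anal.}, 35(2):223--242, 1990.

\bibitem{CarereLie}
G.~Carere and H.~C. Lie.
Optimal low-rank posterior covariance approximation in linear Gaussian inverse problems on Hilbert spaces.
arXiv preprint, 2024.

\bibitem{CarereLieII}
G.~Carere and H.~C. Lie.
Optimal low-rank posterior mean and distribution approximation in linear Gaussian inverse problems on Hilbert spaces.
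arXiv:2503.24209, 2025.

\bibitem{ChenKortje2024}
B.~Chen and J.~Kortje.
Divergence maximizing linear projection for supervised dimension reduction.
arXiv:2408.05827, 2024.

\bibitem{ChoiLee2003}
E.~Choi and C.~Lee.
Feature extraction based on the Bhattacharyya distance.
\emph{Pattern Recognit.}, 36(8):1703--1709, 2003.

\bibitem{DaPrato2014}
G.~Da~Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}.
Cambridge University Press, second edition, 2014.

\bibitem{Dwivedi2022}
A.~Dwivedi, S.~Wang, and A.~Tajer.
Discriminant analysis under $f$-divergence measures.
\emph{Entropy}, 24(2):188, 2022.

\bibitem{Fukunaga1990}
K.~Fukunaga.
\emph{Introduction to Statistical Pattern Recognition}.
Academic Press, second edition, 1990.

\bibitem{Guseman1975}
L.~F. Guseman, Jr., B.~C. Peters, Jr., and H.~F. Walker.
On minimizing the probability of misclassification for linear feature selection.
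\emph{Ann. Statist.}, 3(3):661--668, 1975.

\bibitem{Henderson1969}
T.~L. Henderson and D.~G. Lainiotis.
Comments on linear feature extraction.
\emph{IEEE Trans. Inform. Theory}, 15(6):728--730, 1969.

\bibitem{KadotaShepp1967}
T.~T. Kadota and L.~A. Shepp.
On the best finite set of linear observables for discriminating two Gaussian signals.
\emph{IEEE Trans. Inform. Theory}, 13(2):278--284, 1967.

\bibitem{Kullback1959}
S.~Kullback.
\emph{Information Theory and Statistics}.
Wiley, 1959.

\bibitem{Lartigue2022}
T.~Lartigue and S.~Mukherjee.
On unsupervised projections and second order signals.
arXiv:2204.05139, 2022.

\bibitem{Li2024}
M.~T.~C. Li, T.~Cui, F.~Li, Y.~Marzouk, and O.~Zahm.
Sharp detection of low-dimensional structure in probability measures via dimensional logarithmic Sobolev inequalities.
arXiv:2406.13036, 2024.

\bibitem{LoogDuin2004}
M.~Loog and R.~P.~W. Duin.
Linear dimensionality reduction via a heteroscedastic extension of LDA: the Chernoff criterion.
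\emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 26(6):732--739, 2004.

\bibitem{PetersonMattson1966}
D.~W. Peterson and R.~L. Mattson.
A method of finding linear discriminant functions for a class of performance criteria.
\emph{IEEE Trans. Inform. Theory}, 12(3):380--387, 1966.

\bibitem{RendlWolkowicz1997}
F.~Rendl and H.~Wolkowicz.
A semidefinite framework for trust region subproblems with applications to large scale minimization.
\emph{Math. Program.}, 77:273--299, 1997.

\bibitem{RuedaHerrera2008}
L.~Rueda and M.~Herrera.
Linear dimensionality reduction by maximizing the Chernoff distance in the transformed space.
\emph{Pattern Recognit.}, 41(10):3138--3152, 2008.

\bibitem{Ruhe1984}
A.~Ruhe.
Rational Krylov sequence methods for eigenvalue computation.
\emph{Linear Algebra Appl.}, 58:391--405, 1984.

\bibitem{Spantini2015}
A.~Spantini, A.~Solonen, T.~Cui, J.~Martin, L.~Tenorio, and Y.~Marzouk.
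Optimal low-rank approximations of Bayesian linear inverse problems.
\emph{SIAM J. Sci. Comput.}, 37(6):A2451--A2487, 2015.

\bibitem{Zahm2022}
O.~Zahm, T.~Cui, K.~Law, A.~Spantini, and Y.~Marzouk.
Certified dimension reduction in nonlinear Bayesian inverse problems.
\emph{Math. Comp.}, 91(336):1789--1835, 2022.

\end{thebibliography}

\end{document}
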